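\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\gd}{\nabla}
\newcommand{\pd}{\partial^{+}}
\newcommand{\ppp}{\partial_{\mathrm{p}}^{+}}
\newcommand{\avg}[1]{\langle#1\rangle}

\title[A vertically oscillating Neumann condition]{A short proof of homogenization for a vertically oscillating Neumann condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feldman and Huang proved that the heat equation with the boundary condition $\pt_1u^\ep=f(u^\ep/\ep)$, $f$ periodic, homogenizes to a rate independent Neumann condition with pinning at zero tangential slope. We give a short, self-contained proof of this theorem and of the semicontinuous comparison principle behind it. A change to a moving frame removes the need for a cell problem. Comparison is proved by doubling the tangential and time variables, without regularizing the solutions. The function $f$ need only be continuous.
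\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the limit $\ep\to0$ in the problem
\begin{equation}\label{e.ep}
\begin{cases}
\pt_tu^\ep=\Delta u^\ep&\text{in }B_1^+\times(0,\infty),\\
\pt_1u^\ep=f(u^\ep/\ep)&\text{on }B_1'\times(0,\infty).
\end{cases}
\end{equation}
The function $f$ is $1$-periodic, $B_1^+=B_1\cap\{x_1>0\}$ is a half ball in $\R^d$, $d\ge2$, and $B_1'=B_1\cap\{x_1=0\}$ is its flat face. One can think of the graph of $u^\ep$ as an interface meeting a striped wall.

Feldman and Huang \cite{FH} identified the limit. Formally it solves
\begin{equation}\label{e.hom}
\begin{cases}
\pt_tu=\Delta u&\text{in }B_1^+\times(0,\infty),\\
\pt_1u\in\pt\mathcal R(\pt_tu;\gd'u)&\text{on }B_1'\times(0,\infty),
\end{cases}
\end{equation}
where $\gd'$ is the tangential gradient, the subdifferential is taken in the first variable, and
\[
\mathcal R(\tau;p)=\begin{cases}\avg f\,\tau&\text{if }p\ne0,\\
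\max\{(\min f)\tau,(\max f)\tau\}&\text{if }p=0,\end{cases}
\qquad \avg f=\int_0^1f.
\]
So the normal slope is $\avg f$ where the boundary trace is tilted, while on a flat piece of the trace (a \emph{facet}) it can lie anywhere in $[\min f,\max f]$. The rigorous meaning of \eqref{e.hom} is the viscosity notion from \cite{FH}, recalled in Definition \ref{d.sol}.

We give a new proof of the main theorem of \cite{FH}. Its precise form is Theorem \ref{t.hom}.

\begin{theorem}\label{t.homintro}
Let $f$ be continuous and $1$-periodic. Solutions of \eqref{e.ep} with fixed continuous data at $t=0$ and on $\pt B_1\cap\{x_1\ge0\}$ converge, locally uniformly on $\overline{B_1^+}\times[0,\infty)$, to the unique viscosity solution of \eqref{e.hom} with those data.
\end{theorem}

In \cite{FH} the function $f$ is H\"older continuous. As there, both convergence and uniqueness come from a comparison principle, which we also prove in full (see Theorem \ref{t.cp}).

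\begin{theorem}\label{t.cpintro}
An upper semicontinuous subsolution of \eqref{e.hom} lies below a lower semicontinuous supersolution, provided it does so at $t=0$ and on $\pt B_1\cap\{x_1\ge0\}$.
\end{theorem}

\subsection{Moving frames, slopes and facets}
Two observations shorten the proof.
\begin{enumerate}
\item \emph{A tilted test function is increasing in time in a suitable moving frame.} The boundary condition in \eqref{e.ep} is unchanged by horizontal motion. Hence the cases $\gd'u\ne0$ and $\pt_tu>0$ can be handled by one barrier, which is stationary in the moving frame and is found by minimizing a weighted energy. This replaces the plane-like correctors, the computation of the pinning interval and the blow-up arguments in \cite[Sections 3 and 6.1]{FH}.

\item \emph{Test functions for the boundary traces extend to the bulk with ordered slopes.} At a maximum point in doubled variables we fit a single caloric function, vanishing on the flat boundary, between the subsolution and the supersolution minus their test functions (Lemma \ref{l.sep}). Its normal derivative separates the two slopes. This replaces the sup-convolutions, the Lipschitz estimates in time and the differentiability arguments in \cite[Section 7 and Appendix B]{FH}. The space-time contact sets, and the case analysis based on them, are not needed either.
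\end{enumerate}

\subsection{Literature}
The problem, the notion of solution and both theorems are due to Feldman and Huang \cite{FH}, who studied the stationary limit equation earlier in \cite{FH0}. Their paper also treats steady states and the existence of facets, which we do not revisit. We use none of its results, but we keep several of its ideas: the method of half relaxed limits \cite{BP}; energy minimizers, and planes placed where $f$ is maximal, as barriers \cite[Sections 6.2 and 6.3]{FH}; and the fact that a nonzero slope forces a facet, on which the laminar condition can be tested \cite[Section 7]{FH}.

The barrier argument is a form of Evans' perturbed test function method \cite{Ev}. Exponentially weighted energies for traveling waves go back at least to Fife and McLeod \cite{FM}. Horizontally traveling correctors, and an effective equation discontinuous at zero gradient, appear in work of Cesaroni, Dirr and Novaga \cite{CDN} on a heat equation with an interior term depending on $u/\ep$.

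The test functions of Barles \cite{Ba} do not apply to \eqref{e.hom}, and it is asked in \cite{FH} whether comparison can be proved by doubling variables. Section \ref{s.cp} gives such a proof, in which the normal variable is not doubled. Treating the tangential and normal variables separately is familiar from junction problems \cite{LS}. Solving a Dirichlet problem to obtain a normal derivative at a contact point is a known device, see \cite{DFS} and \cite[Lemma B.12]{FH}, and Lemma \ref{l.sep} is a variant of it. The proof of Lemma \ref{l.flat} adapts the constancy lemma of M.-H.~Giga and Y.~Giga \cite{GG}; see also \cite{GGP}.

\subsection{Organization of the paper}
Section \ref{s.prelim} fixes notation and Section \ref{s.def} defines solutions of \eqref{e.hom}. Section \ref{s.hom} derives homogenization from comparison, and Section \ref{s.cp} proves comparison. The classical facts that we use are stated in Appendix \ref{s.app}.

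\section{Preliminaries}\label{s.prelim}

\subsection{Notations}
\begin{itemize}
\item We write $x=(x_1,x')$, $B_r^+=B_r\cap\{x_1>0\}$ and $B_r'=B_r\cap\{x_1=0\}$. We identify $\{x_1=0\}$ with $\R^{d-1}$. Open sets and neighborhoods are relative to $\{x_1\ge0\}$.
\item We set $D^+=B_1^+\times(0,\infty)$, $D'=B_1'\times(0,\infty)$ and $\ppp D=\overline{D^+}\setminus(D^+\cup D')$.
\item For an open set $U\subset B_1^+\cup B_1'$ and $Q=U\times(t_1,t_2]$, we set $\pd U=\overline U\setminus U$ and $\ppp Q=\overline Q\setminus Q$. Both sets are compact.
\item Upper semicontinuous functions take values in $[-\infty,\infty)$, and lower semicontinuous functions in $(-\infty,\infty]$.
\end{itemize}
Replacing $u^\ep$ by $u^\ep-\avg fx_1$ and $f$ by $f-\avg f$ preserves the form of \eqref{e.ep}. As in \cite{FH}, problem \eqref{e.hom} is understood through the same substitution. We therefore assume throughout that
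\[
\avg f=0,\qquad\text{and write}\qquad m=\min f\le0\le M=\max f.
\]

\subsection{Touching, crossing and half relaxed limits}
A smooth function $\phi$ \emph{crosses $u$ from above at $(x_0,t_0)$ in $U$} if $U$ is an open neighborhood of $x_0$, $u\le\phi$ on $U\times(t_0-r,t_0]$ for some $r>0$, and $u=\phi$ at $(x_0,t_0)$. It \emph{touches} $u$ from above if the inequality holds in a full neighborhood of $(x_0,t_0)$. Reversing the inequalities gives crossing and touching from below. An upper semicontinuous $u$ is \emph{subcaloric} if $\pt_t\phi\le\Delta\phi$ at each point of $\{x_1>0\}$ where a smooth $\phi$ crosses it from above. We call $v$ \emph{supercaloric} if $-v$ is subcaloric.

A \emph{strict supersolution} of \eqref{e.ep} on a set is a smooth function $w$ with $\pt_tw>\Delta w$ at all points of the set and $\pt_1w<f(w/\ep)$ at those with $x_1=0$. Strict subsolutions satisfy the opposite inequalities. A \emph{solution} of \eqref{e.ep} is a function $u^\ep\in C(\overline{D^+})$ which, at points of $D^+\cup D'$, is never crossed from above by a strict supersolution or from below by a strict subsolution. This is the viscosity definition, and it includes classical solutions. By considering a first time of contact we see that, for a strict supersolution $w$ on $\overline Q$,
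\begin{equation}\label{e.first}
u^\ep<w\ \text{ on }\ppp Q\quad\Longrightarrow\quad u^\ep<w\ \text{ on }\overline Q.
\end{equation}
The half relaxed limits of the family $u^\ep$ are defined on $\overline{D^+}$ by
\[
u^*(x,t)=\limsup_{\ep\to0,\ (y,s)\to(x,t)}u^\ep(y,s),\qquad u_*(x,t)=\liminf_{\ep\to0,\ (y,s)\to(x,t)}u^\ep(y,s).
\]
They are upper and lower semicontinuous respectively. If they are finite and equal, then $u^\ep$ converges locally uniformly.

\section{The pinned Neumann condition}\label{s.def}

The following is \cite[Definition 5.1]{FH}.

\begin{definition}\label{d.sol}
An upper semicontinuous function $u$ on $\overline{D^+}$ is a \emph{subsolution} of \eqref{e.hom} if it is subcaloric in $D^+$ and has the following property. Let $\phi$ cross $u$ from above at $(x_0,t_0)\in D'$ in $U\Subset B_1^+\cup B_1'$, with $\pt_t\phi>\Delta\phi$ at $(x_0,t_0)$. Then, with all derivatives evaluated at that point:
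\begin{enumerate}[label=(\alph*)]
\item\label{a} (\emph{Local stability}) $\pt_1\phi\ge m$, and $\pt_1\phi\ge0$ if $\gd'\phi\ne0$.
\item\label{b} (\emph{Transversal slope condition}) $\pt_1\phi\ge0$ if $\pt_t\phi>0$.
\item\label{c} (\emph{Laminar slope condition}) $\pt_1\phi\ge M$ if $\pt_t\phi>0$, $\phi$ is a function of $(x_1,t)$ alone, and $\phi>u$ on $\pd U\times\{t_0\}$.
\end{enumerate}
A function $v$ is a \emph{supersolution} if $-v$ is a subsolution with $(m,M)$ replaced by $(-M,-m)$. A \emph{solution} is a continuous function which is both.
\end{definition}

For a supersolution, \ref{a} says that $\pt_1\phi\le M$, and that $\pt_1\phi\le0$ if $\gd'\phi\ne0$. It does not matter whether $U$ is required to be connected, since we can pass to the component of $x_0$. The requirement $\pt_t\phi>\Delta\phi$ is also immaterial, and we will use this without comment.

\begin{lemma}\label{l.drop}
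If $u$ is a subsolution, then \ref{a}--\ref{c} hold for every smooth $\phi$ crossing $u$ from above at a point of $D'$.
\end{lemma}

\begin{proof}
Given $\sigma>0$, take $K>0$ so large that $\tilde\phi=\phi+\sigma x_1-Kx_1^2$ satisfies $\pt_t\tilde\phi>\Delta\tilde\phi$ at $(x_0,t_0)$. Then $\tilde\phi$ crosses $u$ from above in $\tilde U=U\cap\{x_1<\sigma/(2K)\}$. If $\phi>u$ on $\pd U\times\{t_0\}$, then $\tilde\phi>u$ on $\pd\tilde U\times\{t_0\}$. Apply the definition to $\tilde\phi$ and let $\sigma\to0$.
\end{proof}

We can now state Theorem \ref{t.cpintro} precisely. Its proof is in Section \ref{s.cp}.

\begin{theorem}\label{t.cp}
Let $m\le0\le M$, and let $u$ be a subsolution and $v$ a supersolution of \eqref{e.hom}. If $u\le v$ on $\ppp D$, then $u\le v$ on $\overline{D^+}$.
\end{theorem}

\section{Homogenization of the parabolic flow}\label{s.hom}

The precise form of Theorem \ref{t.homintro} is as follows.

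\begin{theorem}\label{t.hom}
Let $f$ be continuous and $1$-periodic, let $g\in C(\ppp D)$, and let $u^\ep$ be solutions of \eqref{e.ep} equal to $g$ on $\ppp D$. Then \eqref{e.hom} has exactly one solution $u$ equal to $g$ on $\ppp D$, and $u^\ep\to u$ uniformly on $\overline{B_1^+}\times[0,T]$ for every $T>0$.
\end{theorem}

The function $-u^\ep$ solves \eqref{e.ep} with the nonlinearity $r\mapsto-f(-r)$, whose minimum and maximum are $-M$ and $-m$. So it is enough to study $u^*$.

\begin{lemma}\label{l.data}
The functions $u^\ep$ are bounded on bounded time intervals, uniformly in $\ep$, and $u^*\le g\le u_*$ on $\ppp D$.
\end{lemma}

\begin{proof}
Fix $T,\sigma>0$ and $L>\max|f|$. By the Stone--Weierstrass theorem there is a polynomial $G$ in $(x_1^2,x',t)$ with $g<G-Lx_1<g+\sigma$ on $\ppp D\cap\{t\le T\}$. For large $A$, both $G-Lx_1+At$ and $G-Lx_1+A(1-|x|^2)$ are strict supersolutions on $\overline{B_1^+}\times[0,T]$ for every $\ep$. By \eqref{e.first},
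\[
u^\ep\le G-Lx_1+A\min\{t,1-|x|^2\}\qquad\text{for }t\le T.
\]
The last term vanishes on $\ppp D$. This proves the upper bounds, and the lower bounds follow by symmetry.
\end{proof}

Let $Q=U\times(t_1,t_0]$ with $U\Subset B_1^+\cup B_1'$ and $t_1>0$. We call $\psi$ a \emph{barrier} on $Q$ if, in a neighborhood of $\overline Q$, it is the uniform limit as $\ep\to0$ of strict supersolutions $w^\ep$ of \eqref{e.ep}.

\begin{lemma}\label{l.barrier}
If $\psi$ is a barrier on $Q$ and $u^*<\psi$ on $\ppp Q$, then $u^*<\psi$ on $Q$.
\end{lemma}

\begin{proof}
By upper semicontinuity there are $\sigma>0$ and $t_2>t_0$ such that $u^*<\psi-\sigma$ on $\ppp\tilde Q$, where $\tilde Q=U\times(t_1,t_2]$, and $\psi$ is still a barrier on $\tilde Q$. By periodicity, $w^\ep-\ep\lfloor\sigma/\ep\rfloor$ is a strict supersolution. For small $\ep$ it exceeds $u^\ep$ on $\ppp\tilde Q$, hence on $\tilde Q$ by \eqref{e.first}. Thus $u^*\le\psi-\sigma$ on $Q$.
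\end{proof}

\subsection{Local stability and the transversal slope condition}

\begin{lemma}\label{l.easy}
Let $\phi$ cross $u^*$ from above at $(x_0,t_0)\in D^+\cup D'$, with $\pt_t\phi>\Delta\phi$ there. Then $(x_0,t_0)\in D'$ and $\pt_1\phi(x_0,t_0)\ge m$.
\end{lemma}

\begin{proof}
Otherwise $\psi=\phi+|x-x_0|^4+(t-t_0)^2$ is a strict supersolution for all $\ep$ in a fixed neighborhood of $(x_0,t_0)$. It is then a barrier on a small cylinder $Q$ with top center $(x_0,t_0)$. Since $u^*<\psi$ on $\ppp Q$ and $u^*=\psi$ at $(x_0,t_0)$, this contradicts Lemma \ref{l.barrier}.
\end{proof}

The next lemma is the only place where the average of $f$ enters.

\begin{lemma}\label{l.corr}
Let $\tilde f$ be smooth and $1$-periodic with mean zero, let $c\in\R^d$ with $c_1=0$, and let $\psi_0\in C^\infty(\overline{B_\rho^+})$. There are $z^\ep\in C^\infty(B_\rho^+\cup B_\rho')$ such that
\begin{equation}\label{e.corr}
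\Delta z^\ep=c\cdot\gd z^\ep\ \text{ in }B_\rho^+,\qquad\pt_1z^\ep=\tilde f\Big(\frac{\psi_0+z^\ep}\ep\Big)\ \text{ on }B_\rho',
\end{equation}
and $z^\ep\to0$ uniformly on $\overline{B_{\rho/2}^+}$.
\end{lemma}

\begin{proof}
A primitive $F$ of $\tilde f$ is bounded. By the direct method, the energy
\[
J(z)=\frac12\int_{B_\rho^+}|\gd z|^2e^{-c\cdot x}\,dx+\ep\int_{B_\rho'}F\Big(\frac{\psi_0+z}\ep\Big)e^{-c\cdot x}\,dx'
\]
has a minimizer $z^\ep$ among the functions in $H^1(B_\rho^+)$ vanishing on the curved part of $\pt B_\rho^+$. It solves \eqref{e.corr} weakly. The inequality $J(z^\ep)\le J(0)$ gives $\int|\gd z^\ep|^2\le C\ep$, so $z^\ep\to0$ in $L^2$ by the Poincar\'e inequality. The Neumann data are bounded by $\max|\tilde f|$. Hence Lemma \ref{l.neumann} gives a H\"older bound on $\overline{B_{\rho/2}^+}$ independent of $\ep$, and the convergence is uniform there. Smoothness follows by iterating the last assertion of Lemma \ref{l.neumann}.
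\end{proof}

\begin{lemma}\label{l.ab}
Let $\phi$ cross $u^*$ from above at a point of $D'$ where $\gd'\phi\ne0$ or $\pt_t\phi>0$. Then $\pt_1\phi\ge0$ at that point.
\end{lemma}

\begin{proof}
Move the point to the origin, and suppose that $\pt_1\phi(0,0)=-3\nu<0$. By hypothesis there is $c\in\R^d$ with $c_1=0$ such that $\pt_t\phi-c\cdot\gd\phi>0$ near the origin. Integrating along the segment from $(x,t)$ to $(x+ct,0)$, we get
\begin{equation}\label{e.frame}
\phi(x,t)<\phi(x+ct,0)\qquad\text{for $(x,t)$ near the origin with }t<0.
\end{equation}
Set
\[
\psi_0(y)=\phi(y,0)+|y'|^2+\nu y_1-Ky_1^2,\qquad\psi(x,t)=\psi_0(x+ct).
\]
Take $K$ large and then $\rho$ small, so that $\Delta\psi_0<c\cdot\gd\psi_0$ and $\pt_1\psi_0<-\nu$ on $\overline{B_\rho^+}$. Take a cylinder $Q$ with top center at the origin, so small that $|x+ct|<\rho/2$ on $\overline Q$ and, using \eqref{e.frame}, that $u^*<\psi$ on $\overline Q\setminus\{(0,0)\}$. At the origin $u^*=\psi$.

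Choose a smooth $1$-periodic $\tilde f$ of mean zero with $|\tilde f-f|\le\nu$, and let $z^\ep$ be given by Lemma \ref{l.corr}. Near $\overline Q$ the functions $w^\ep(x,t)=(\psi_0+z^\ep)(x+ct)$ converge uniformly to $\psi$ and satisfy
\[
\pt_tw^\ep-\Delta w^\ep=c\cdot\gd\psi_0-\Delta\psi_0>0,\qquad
\pt_1w^\ep<-\nu+\tilde f(w^\ep/\ep)\le f(w^\ep/\ep)\ \text{ on }\{x_1=0\}.
\]
So $\psi$ is a barrier on $Q$, contradicting Lemma \ref{l.barrier}.
\end{proof}

\subsection{The laminar slope condition}

\begin{lemma}\label{l.c}
The function $u^*$ satisfies condition \ref{c}.
\end{lemma}

\begin{proof}
Let $\phi=\phi(x_1,t)$, $U$ and $(x_0,t_0)$ be as in \ref{c}, and suppose that $\pt_1\phi(0,t_0)<M$. Choose $\sigma,K>0$ such that
\[
\psi(x_1)=\phi(x_1,t_0)+\sigma x_1-Kx_1^2
\]
has $\psi'(0)<M$ and $\psi''(0)<0$. Then choose $0<h<\sigma/K$ and $t_1<t_0$ such that $\psi''<0$ on $[0,h]$, $\pt_t\phi>0$ on $[0,h]\times[t_1,t_0]$, and $u^*\le\phi$ on $\overline U\times[t_1,t_0]$. On $\pd U$ the last inequality comes from upper semicontinuity.

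Let $Q=(U\cap\{x_1<h\})\times(t_1,t_0]$. On $\overline Q$ we have
\[
u^*(x,t)\le\phi(x_1,t)\le\phi(x_1,t_0)\le\psi(x_1).
\]
The first inequality is strict on $\pd U\times\{t_0\}$, the second for $t<t_0$, and the third for $x_1=h$. So $u^*<\psi$ on $\ppp Q$, while $u^*=\psi$ at $(x_0,t_0)$. Pick $k_\ep\in[0,\ep)$ with $f((\psi(0)+k_\ep)/\ep)=M$. Then $\psi+k_\ep$ is a strict supersolution near $\overline Q$. Thus $\psi$ is a barrier on $Q$, contradicting Lemma \ref{l.barrier}.
\end{proof}

\subsection{Proof of the homogenization theorem}

\begin{proof}[Proof of Theorem \ref{t.hom}]
Lemmas \ref{l.easy}, \ref{l.ab} and \ref{l.c} show that $u^*$ is a subsolution of \eqref{e.hom}. By symmetry $u_*$ is a supersolution. Lemma \ref{l.data} and Theorem \ref{t.cp} give $u^*\le u_*$. Hence $u=u^*=u_*$ is a solution equal to $g$ on $\ppp D$, and $u^\ep\to u$ locally uniformly on $\overline{D^+}$. Uniqueness follows from Theorem \ref{t.cp}.
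\end{proof}

\section{The parabolic comparison principle}\label{s.cp}

We first sketch the argument for smooth $u$ and $v$. If comparison fails, a perturbation of $u-v$ has its maximum on $D'$, at points where $\pt_1u<\pt_1v$ and $\pt_tu>\pt_tv$. By symmetry we may suppose that $\pt_tu>0$. Then $\pt_1u\ge0$ by \ref{b}, so $\pt_1v>0$, and by \ref{a} the trace of $v$ is flat around the maximum points. At these points the trace of $u$ therefore forms a plateau, strictly higher than its surroundings. By \ref{c} we have $\pt_1u\ge M$ somewhere on the plateau, which contradicts $\pt_1u<\pt_1v\le M$.

The next two lemmas supply the ordering of the slopes and the flatness for semicontinuous functions.

\subsection{Separation of slopes}

\begin{lemma}\label{l.sep}
Let $u$ be upper and $v$ lower semicontinuous near the origin of $\{x_1\ge0\}\times\R$, with $u$ subcaloric and $v$ supercaloric. Let $P$ and $R$ be smooth functions of $(x',t)$, and let $\mu>0$. Suppose that, near the origin,
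\[
u\le P\ \text{ and }\ v\ge R\ \text{ on }\{x_1=0\},\qquad u-P\le v-R-\mu x_1\ \text{ in }\{x_1\ge0\}.
\]
Then there are numbers $\alpha<\beta$ such that $u\le P+\alpha x_1$ and $v\ge R+\beta x_1$ near the origin.
\end{lemma}

\begin{proof}
For large $K>0$ the functions
\[
\tilde u=u-P+Kx_1^2,\qquad\tilde v=v-R-Kx_1^2-\tfrac\mu2x_1
\]
are respectively subcaloric and supercaloric near the origin. For small $r$ we have $\tilde u\le\tilde v$ on the closure of $\mathcal C=B_r^+\times(-r^2,r^2)$, and $\tilde u\le0\le\tilde v$ on its flat face.

Let $\Sigma$ be the whole parabolic boundary of $\mathcal C$, including the flat face. Redefining $\tilde u$ and $\tilde v$ to be $0$ on the flat face preserves their order and their semicontinuity. So Lemma \ref{l.hahn} gives $G\in C(\Sigma)$ with $\tilde u\le G\le\tilde v$ on $\Sigma$ and $G=0$ on $\{x_1=0\}$. Extend $G$ oddly in $x_1$, and let $H$ solve the heat equation in $B_r\times(-r^2,r^2)$ with these continuous data. By uniqueness $H$ is odd in $x_1$, so $H=G$ on all of $\Sigma$. Lemma \ref{l.heat} now gives
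\[
\tilde u\le H\le\tilde v\qquad\text{in }\mathcal C.
\]
Since $H$ is smooth and vanishes on $\{x_1=0\}$, we have $|H-\gamma x_1|\le\frac\mu8x_1$ near the origin, where $\gamma=\pt_1H(0,0)$. Take $\alpha=\gamma+\frac\mu8$ and $\beta=\gamma+\frac{3\mu}8$.
\end{proof}

\subsection{Facets}

\begin{lemma}\label{l.flat}
Let $v$ be a supersolution of \eqref{e.hom}. Suppose that $R(x',t)+\beta x_1$, with $R$ smooth and $\beta>0$, touches $v$ from below at $(0,z,t_0)\in D'$. Then $v(0,\cdot,t_0)$ is constant near $z$.
\end{lemma}

\begin{proof}
Move the point to the origin and subtract a constant, so that $v$ vanishes there. By \ref{a}, $\gd'R=0$ at the origin. Hence there are $\lambda\in\R$ and $C>0$ such that
\[
v\ge\beta x_1+\lambda t-C(|x'|^2+t^2)
\]
near the origin. For $A\in\{2C,3C\}$ and $\xi\in\R^{d-1}$ set
\[
\phi_{A,\xi}=\tfrac\beta2x_1+Kx_1^2+\lambda t-A(|x'-\xi|^2+t^2),
\]
where $K$ is so large that $\pt_t\phi_{A,\xi}<\Delta\phi_{A,\xi}$ for $|t|\le1$. Fix a compact neighborhood $N\subset\{|t|\le1\}$ of the origin, so small that
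\begin{equation}\label{e.strict}
v-\phi_{A,0}\ge\tfrac\beta4x_1+C(|x'|^2+t^2)\qquad\text{on }N.
\end{equation}
Let $h_A(\xi)=\min_N(v-\phi_{A,\xi})$, so that $h_A(0)=0$.

By \eqref{e.strict}, for all $\xi$ in a small ball $B$ about $0$ the minimum is attained only in the relative interior of $N$. A minimum point has $x_1=0$, because $v$ is supercaloric. There $\pt_1\phi_{A,\xi}=\beta/2>0$, so \ref{a} forces $x'=\xi$. Using this point as a competitor for $h_A(\eta)$ gives
\[
h_A(\eta)\le h_A(\xi)+A|\eta-\xi|^2\qquad\text{for all }\xi,\eta\in B.
\]
Exchanging $\xi$ and $\eta$ shows that $h_A$ has zero derivative, so $h_A\equiv0$ on $B$.

Finally let $\xi\in B$, and let $(0,\xi,t)$ be a minimum point for $A=3C$. Then
\[
0=v(0,\xi,t)-\lambda t+3Ct^2\ge h_{2C}(\xi)+Ct^2=Ct^2.
\]
Therefore $t=0$ and $v(0,\xi,0)=0$.
\end{proof}

\subsection{Proof of the comparison principle}

\begin{proof}[Proof of Theorem \ref{t.cp}]
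Suppose that $u(\bar x,\bar t)>v(\bar x,\bar t)$ at some point. Fix $T>\bar t$, and then $\mu>0$ so small that
\[
\kappa:=u(\bar x,\bar t)-v(\bar x,\bar t)-\frac{2\mu}{T-\bar t}>\mu.
\]

\smallskip
\noindent\emph{Step 1: Doubling the tangential and time variables.}
For $\delta>0$ let
\[
\theta(t,s)=\frac{(t-s)^2}{2\delta}+\frac\mu{T-t}+\frac\mu{T-s},\qquad q(x',y',t,s)=\frac{|x'-y'|^2}{2\delta}+\theta(t,s).
\]
For $(x_1,x'),(x_1,y')\in\overline{B_1^+}$ and $t,s\in[0,T)$ define
\[
\Phi(x_1,x',y',t,s)=u(x_1,x',t)-v(x_1,y',s)+\mu x_1-q(x',y',t,s).
\]
This function is upper semicontinuous and tends to $-\infty$ as $t$ or $s$ tends to $T$. So it attains its maximum $\Lambda\ge\kappa$ on a compact set, and on this set $|x'-y'|^2+(t-s)^2\le C\delta$ with $C$ independent of $\delta$.

For small $\delta$, no maximizer has $(x_1,x',t)$ or $(x_1,y',s)$ in $\ppp D$. Otherwise, letting $\delta\to0$ along a subsequence, we would find a point of $\ppp D$ at which $u-v\ge\kappa-\mu>0$. Fix such a $\delta$.

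Every maximizer has $x_1=0$. If not, move both points by the same increment $(\eta,\tau)\in\R^d\times\R$. As a function of the increment, the difference of $u$ and $v$ is touched from above at the origin by
\[
\text{const}-\mu\eta_1+\frac\mu{T-t-\tau}+\frac\mu{T-s-\tau}.
\]
This has positive time derivative and zero Laplacian, contrary to Lemma \ref{l.heat}.

Replacing $(u,v,m,M)$ by $(-v,-u,-M,-m)$ preserves the hypotheses and exchanges the roles of $(x',t)$ and $(y',s)$ in $\Phi$. We may therefore assume that some maximizer has times $\hat t\ge\hat s$. We fix these two times from now on, and note that
\begin{equation}\label{e.rise}
\pt_t\theta(\hat t,\hat s)>0.
\end{equation}

\smallskip
\noindent\emph{Step 2: The supersolution is flat at each maximizer.}
Let $(0,\hat x,\hat y,\hat t,\hat s)$ be any maximizer with these times, and put
\[
P(x',t)=\Lambda+v(0,\hat y,\hat s)+q(x',\hat y,t,\hat s),\qquad R(y',s)=u(0,\hat x,\hat t)-\Lambda-q(\hat x,y',\hat t,s).
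\]
Since $\Phi\le\Lambda$, we have $u\le P$ and $v\ge R$ on $\{x_1=0\}$, with equality at $(0,\hat x,\hat t)$ and $(0,\hat y,\hat s)$ respectively. For small $x_1\ge0$, $\xi\in\R^{d-1}$ and $\tau\in\R$, the same inequality gives
\begin{equation}\label{e.diag}
\begin{aligned}
&(u-P)(x_1,\hat x+\xi,\hat t+\tau)-(v-R)(x_1,\hat y+\xi,\hat s+\tau)\\
&\qquad\le-\mu x_1+q(\hat x+\xi,\hat y+\xi,\hat t+\tau,\hat s+\tau)+q(\hat x,\hat y,\hat t,\hat s)\\
&\qquad\qquad-q(\hat x+\xi,\hat y,\hat t+\tau,\hat s)-q(\hat x,\hat y+\xi,\hat t,\hat s+\tau)\\
&\qquad=-\mu x_1-\frac{|\xi|^2+\tau^2}\delta.
\end{aligned}
\end{equation}
Apply Lemma \ref{l.sep} in the variables $(x_1,\xi,\tau)$. We obtain $\alpha<\beta$ such that $P+\alpha x_1$ touches $u$ from above at $(0,\hat x,\hat t)$ and $R+\beta x_1$ touches $v$ from below at $(0,\hat y,\hat s)$. By \eqref{e.rise} and \ref{b} we have $\alpha\ge0$, so $\beta>0$. Condition \ref{a} for $v$ gives $\gd'R(\hat y,\hat s)=0$, that is, $\hat x=\hat y$. By Lemma \ref{l.flat}, $v(0,\cdot,\hat s)$ is constant near this point.

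\smallskip
\noindent\emph{Step 3: The subsolution has a plateau.}
By Step 2, the compact set
\[
Z=\{z\in B_1':\Phi(0,z,z,\hat t,\hat s)=\Lambda\}
\]
is nonempty, and $v(0,\cdot,\hat s)$ is constant near each of its points. Choose a value $b$ taken by this function on $Z$. Let $\Omega$ be the interior of $\{x'\in B_1':v(0,x',\hat s)=b\}$, and let $Z_0=Z\cap\Omega$. Local constancy shows that $Z_0$ is nonempty and closed in $Z$, hence compact.

Put $P_0(t)=\Lambda+b+\theta(t,\hat s)$. From $\Phi(0,x',x',t,\hat s)\le\Lambda$ we get
\begin{equation}\label{e.plateau}
u(0,x',t)\le P_0(t)\ \text{ for }x'\in\Omega,\qquad\text{with equality at $t=\hat t$ if and only if }x'\in Z_0.
\end{equation}

\smallskip
\noindent\emph{Step 4: A laminar test function.}
Let $z\in Z_0$, and form $P$ and $R$ as in Step 2 with $\hat x=\hat y=z$. Then $P(z+\xi,t)=P_0(t)+|\xi|^2/(2\delta)$. By \eqref{e.diag} and \eqref{e.plateau}, the hypotheses of Lemma \ref{l.sep} still hold with $P_0$ in place of $P$. So there are $\alpha_z<\beta_z$ such that $u\le P_0+\alpha_zx_1$ near $(0,z,\hat t)$ and $R+\beta_zx_1$ touches $v$ from below at $(0,z,\hat s)$. Condition \ref{a} for $v$ gives $\alpha_z<\beta_z\le M$.

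Cover $Z_0$ by finitely many of these neighborhoods, and choose $\alpha<M$ strictly larger than the corresponding numbers $\alpha_z$. Set
\[
\phi(x_1,t)=P_0(t)+\alpha x_1,\qquad U=\{x:x_1\ge0,\ \operatorname{dist}(x,\{0\}\times Z_0)<r\}.
\]
For small $r>0$ we have $U\Subset B_1^+\cup B_1'$ and $\overline U\cap\{x_1=0\}\subset\Omega$. Moreover $u\le\phi$ on $\overline U\times[\hat t-r,\hat t+r]$, with strict inequality where $x_1>0$. Together with \eqref{e.plateau}, this shows that $\phi$ crosses $u$ from above in $U$ at $(0,z,\hat t)$ for any $z\in Z_0$, and that $\phi>u$ on $\pd U\times\{\hat t\}$. By \eqref{e.rise}, $\pt_t\phi(0,\hat t)>0$. Condition \ref{c} now gives $\alpha\ge M$, a contradiction.
\end{proof}

\appendix

\section{Some classical facts}\label{s.app}

\begin{lemma}\label{l.heat}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The heat equation in $B_r\times(t_1,t_2)$ with continuous data on the parabolic boundary has a unique solution which is continuous on the closure and smooth inside.
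\item Let $u$ be subcaloric and $v$ supercaloric in a bounded open cylinder, and respectively upper and lower semicontinuous on its closure. If $u\le v$ on the parabolic boundary, then $u\le v$ in the cylinder.
\item If $u$ is subcaloric and $v$ is supercaloric, no smooth $\phi$ touches $u-v$ from above at an interior point where $\pt_t\phi>\Delta\phi$.
\end{enumerate}
\end{lemma}

For (i) see \cite{Li1}. Part (ii) is \cite[Theorem 8.2]{CIL}; infinite values are removed by truncation. For (iii), make the touching strict and apply (ii) to $u-\phi+\sigma$ and $v$ in a small cylinder, with $\sigma>0$ small.

\begin{lemma}[Hahn's insertion theorem]\label{l.hahn}
On a compact metric space, let $u$ be upper semicontinuous and $v$ lower semicontinuous, with $u\le v$. Then there is a continuous real function $G$ with $u\le G\le v$.
\end{lemma}

See \cite{To}. Infinite values are again removed by truncation.

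\begin{lemma}\label{l.neumann}
Let $c\in\R^d$ with $c_1=0$, and let $h\in L^\infty(B_\rho')$. Let $z\in H^1(B_\rho^+)$ be a weak solution of $\Delta z=c\cdot\gd z$ in $B_\rho^+$ with $\pt_1z=h$ on $B_\rho'$. There is $\gamma=\gamma(d,c,\rho)\in(0,1)$ such that, for every $\rho'<\rho$,
\[
\|z\|_{C^\gamma(\overline{B_{\rho'}^+})}\le C(d,c,\rho,\rho')\big(\|z\|_{L^2(B_\rho^+)}+\|h\|_{L^\infty(B_\rho')}\big).
\]
If $h\in C^{k,\gamma}_{\mathrm{loc}}(B_\rho')$ for some integer $k\ge0$, then $z\in C^{k+1,\gamma}_{\mathrm{loc}}(B_\rho^+\cup B_\rho')$.
\end{lemma}

The even extension of $z$ solves $\operatorname{div}(e^{-c\cdot x}\gd z)=\pt_1\big(e^{-c\cdot x}h(x')\operatorname{sgn}x_1\big)$ in $B_\rho$, so the estimate is \cite[Theorem 8.24]{GT}. The last assertion is Schauder regularity for the Neumann problem; see \cite{Li2}.

\end{document}
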